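\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Asymptotic stability in a model of immune status]{A short proof of asymptotic stability\\ in a general model of immune status}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Immune status, stochastic semigroup, asymptotic stability, flow with jumps, Abel means}
\subjclass[2020]{47D06; 60J76; 92D30}

\begin{abstract}
In a model due to Pich\'or and Rudnicki, the concentration of antibodies wanes between infections and is boosted by each of them.
The waiting time for the next infection has a general, state-dependent distribution.
We give an elementary proof, under the original assumptions, that the stochastic semigroup of this model is asymptotically stable.
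The proof consists of two estimates for the process and a short argument about positive operators.
It does not use the Foguel alternative, Harris operators or renewal theory.
\end{abstract}

\maketitle

\section{Introduction}

For many diseases recovery gives only temporary protection.
The concentration of specific antibodies, called the \textit{immune status}, decays according to an equation $x'=F(x)$, and a new infection raises it from $x$ to $G(x)$.
Since infections occur at random moments, the immune status is a stochastic process $(\xi_t)_{t\ge0}$.
One would like to know whether its distribution settles down.

When infections form a Poisson process, convergence to a stationary density was proved by Diekmann et al.\ \cite{DGKT} and, for more general $G$, by Pich\'or and Rudnicki \cite{PR20}. Exponential convergence for a particular class of functions $G$ is shown in \cite{FDG}.
In \cite{PR} Pich\'or and Rudnicki allowed the time between infections to have a density $q(x,\cdot)$ which depends on the level $x$ reached at the last infection.
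Then $(\xi_t)$ is not Markovian, but the pair $\eta_t$ formed by this level and the time elapsed since that infection is.
Their main result \cite[Section~8]{PR} says that the semigroup describing the densities of $\eta_t$ is asymptotically stable.
Our goal is a short and self-contained proof of this result, stated below as Theorem~\ref{t:main}.

There are two difficulties. The transition probabilities have singular parts, and only the first moments of the waiting times are controlled.
The proof in \cite{PR} studies the semigroup together with the transition operator of the post-infection levels.
It establishes a local kernel bound for each of them, and it proves irreducibility of that operator and positivity of its invariant density.
It then applies two deep general results: the stability theorem for partially integral semigroups \cite{PR00} and a consequence of the asymptotic decomposition theorem \cite{PR16}.
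For a related model of food contaminants, with random jump sizes and identically distributed waiting times, convergence was obtained by Foster--Lyapunov methods \cite{BCT} and by coupling \cite{Bouguet}.

We work with the semigroup only, and we need two estimates.
First, after a long wait and two infections, the distributions of $\eta_t$ for all starting points in a bounded set have a common lower bound.
This follows from the intermediate value theorem, so no nondegenerate Jacobian and no separate proof of irreducibility is required.
Second, on average the process spends a positive fraction of time in a fixed compact set.
An invariant density is then obtained as a pointwise lower limit of Abel means, and convergence follows by cancelling the common lower bound.

Several ingredients are borrowed.
The use of two consecutive infections, the first after a long wait, and the drift calculation in Lemma~\ref{l:drift} come from \cite{PR}.
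Lower bounds on small sets and drift inequalities are standard in the theory of Markov chains \cite{MT}, and our abstract criterion is a result of that familiar type.
Constructing fixed points from averages is classical \cite{HL}; lower bounds for averages are studied in \cite{EW}.
The cancellation goes back to Doeblin and underlies the lower function theorem of Lasota and Yorke \cite{LY}.
Forr\'e \cite{Forre} also combines it with domination by the invariant measure, which he assumes to exist.
Our contribution is the direct route through these ideas. None of the convergence theorems just mentioned is used.

Sections~\ref{s:model} and~\ref{s:semigroup} define the model and its semigroup.
The proof occupies Sections~\ref{s:criterion}--\ref{s:stability}: an abstract criterion, the two estimates, and the conclusion.
The last section returns to $(\xi_t)$ and contains some remarks.

\section{Description of the model}
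\label{s:model}

We keep the assumptions of \cite{PR} and their labels. Put $\Phi(x,a)=\int_a^\infty q(x,r)\,dr$.
\begin{itemize}
\item[(A1)] $F\in C^1[0,\infty)$, $F(0)=0$, and $F<0$ on $(0,\infty)$.
\item[(A2)] $G\in C^1[0,\infty)$ and $G(x)>x$ for all $x\ge0$.
\item[(A3)] $G'\ne0$ almost everywhere.
\item[(A4)] $q$ is continuous on $[0,\infty)^2$, and each $q(x,\cdot)$ is a probability density.
\item[(A5)] For some $\varepsilon\in(0,1)$ we have $\Phi(x,\varepsilon)>\varepsilon$ for all $x\ge0$.
\item[(B1)] For some continuous function $\underline a\ge0$ we have $q(x,a)=0$ if $a<\underline a(x)$, and $q(x,a)>0$ if $a>\underline a(x)$.
\item[(B2)] For some $M>0$ we have $\int_0^\infty a\,q(x,a)\,da\le M$ for all $x\ge0$.
\end{itemize}
Let $\pi_tx$ be the solution of $x'=F(x)$ starting from $x$.
It is a $C^1$-function of $(t,x)$ and increases with $x$. For $x>0$ it decreases strictly to $0$ as $t\to\infty$.
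The mean of $q(x,\cdot)$ exceeds $\underline a(x)$, so $\underline a(x)<M$. Hence
\begin{equation}
\label{e:pos}
q(x,a)>0\quad\text{for all $x\ge0$ and $a\ge M$}.
\end{equation}
In particular, the continuous function $\Phi$ is everywhere positive.

Let $\mathbf I$ be the closure of the set of levels accessible from $G(0)$ by finitely many steps $x\mapsto G(\pi_ax)$ with $q(x,a)>0$.
The levels accessible in one step from a given point form an interval whose closure contains $G(0)$, so $\mathbf I$ is an interval.
By continuity,
\begin{equation}
\label{e:inv}
G(\pi_ax)\in\mathbf I\quad\text{whenever $x\in\mathbf I$ and $q(x,a)>0$}.
\end{equation}
The state space is $X=\mathbf I\times[0,\infty)$ with the Lebesgue measure $|\cdot|$.
All our arguments apply to any closed interval $\mathbf I$ satisfying \eqref{e:inv}, for instance to $[0,\infty)$.

If $\mathbf I$ is unbounded, two more assumptions are made:
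\begin{itemize}
\item[(C1)] $F(x)\to-\infty$ as $x\to\infty$.
\item[(C2)] For some $L>0$ we have $G(x)\le x+L$ for all $x\ge0$.
\end{itemize}
In \cite{PR} condition (C2) is imposed only on the half-line $\mathbf I$. Since $G$ is continuous, this is the same condition up to the value of $L$.

We now define the process. Given $\eta_0=(x_0,a_0)\in X$, put $t_0=-a_0$ and
\[
t_{n+1}=t_n+\tau_n,\qquad x_{n+1}=G(\pi_{\tau_n}x_n)\qquad(n\ge0).
\]
Conditionally on $\mathcal F_n=\sigma(x_k,t_k\colon k\le n)$, the waiting time $\tau_n$ has density $q(x_n,\cdot)$. The only exception is $\tau_0$, which is further conditioned to exceed $a_0$ and so has density $q(x_0,\cdot)/\Phi(x_0,a_0)$ on $(a_0,\infty)$.
By (A5), almost surely infinitely many $\tau_n$ exceed $\varepsilon$, so $t_n\to\infty$.
For $t\ge0$ with $t_n\le t<t_{n+1}$ we set
\[
\eta_t=(x_n,t-t_n),\qquad \xi_t=\pi_{t-t_n}x_n.
\]
Then $(\eta_t)$ is a piecewise deterministic Markov process on $X$ in the sense of \cite{Davis}. We write $\PP_z$ for its law when $\eta_0=z$.

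\section{Stochastic semigroup}
\label{s:semigroup}

Let $D$ be the set of densities, that is, of nonnegative elements of $L^1$ with norm one.
A \textit{stochastic semigroup} is a $C_0$-semigroup of linear operators on $L^1$ which map $D$ into $D$.
Such operators are positive contractions and preserve the integral.

\begin{lemma}
\label{l:semigroup}
If $\eta_0$ has a density $f$, then $\eta_t$ has a density $P(t)f$. This defines a stochastic semigroup $\{P(t)\}_{t\ge0}$ on $L^1(X)$.
\end{lemma}

\begin{proof}
By (A3), preimages of null sets under each map $x\mapsto G(\pi_sx)$ are null.
If $(x_n,t_n)$ has a density, then so does $(x_n,t_n,\tau_n)$ and, by Fubini's theorem, so does $(x_{n+1},t_{n+1})$.
Thus all the pairs $(x_n,t-t_n)$ have densities. Since $\eta_t$ equals one of them, it has a density too.
The semigroup law is the Markov property.
Finally, $\eta_t=\eta_0+(0,t)$ outside the event $\{t_1\le t\}$, whose probability tends to $0$ with $t$. As translations are continuous in $L^1$, we get $P(t)f\to f$.
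\end{proof}

\begin{remark}
In \cite{PR} the semigroup is introduced through the process, as here, but it is constructed on the whole quadrant from the generator $\mathcal Av=-\partial v/\partial a-pv$ with the boundary condition $v(\cdot,0)=\mathcal Pv$.
Here $p=q/\Phi$, and $\mathcal Pv$ is the density of the image of $pv\,dx\,da$ under $(x,a)\mapsto G(\pi_ax)$.
Although we do not need this description, we check that it gives the same semigroup.

Let $f\in D$, $\lambda>0$ and $v=(\lambda-\mathcal A)^{-1}f\ge0$. Integration in $a$ gives $v=v_0+\mathcal Kv$, where $\mathcal Kv(x,a)=e^{-\lambda a}\Phi(x,a)\mathcal Pv(x)$ and
\[
v_0(x,a)=\int_0^ae^{-\lambda(a-r)}\frac{\Phi(x,a)}{\Phi(x,r)}f(x,r)\,dr.
\]
By induction, $\mathcal K^nv_0$ is the density of $\int_0^\infty e^{-\lambda t}\,\PP(\eta_t\in\cdot\,,\ t_n\le t<t_{n+1})\,dt$, and $\mathcal P\mathcal K^nv_0$ is the density of $\EE(e^{-\lambda t_{n+1}};\,x_{n+1}\in\cdot\,)$.
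Hence
\[
v\ge\sum_{n\ge0}\mathcal K^nv_0=\int_0^\infty e^{-\lambda t}P(t)f\,dt.
\]
Both sides have integral $1/\lambda$, so they are equal. The two semigroups have the same resolvent and therefore coincide.
\end{remark}

\section{A criterion for asymptotic stability}
\label{s:criterion}

In this section $\{P(t)\}_{t\ge0}$ is any stochastic semigroup on a space $L^1(X,\Sigma,\mu)$.
It is \textit{asymptotically stable} if there is $f_*\in D$ such that $\|P(t)f-f_*\|\to0$ as $t\to\infty$ for every $f\in D$.
The \textit{Abel means} of $f\in D$ are the densities
\[
U_\lambda f=\lambda\int_0^\infty e^{-\lambda s}P(s)f\,ds,\qquad\lambda>0.
\]
Omitting the integral over $[0,t]$, we see that
\begin{equation}
\label{e:abel}
P(t)U_\lambda f\le e^{\lambda t}U_\lambda f.
\end{equation}

\begin{proposition}
\label{p:criterion}
Let $C_1\subseteq C_2\subseteq\dots$ be measurable sets with union $X$. Assume that
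\begin{itemize}
\item[(H1)] for each $k$ there are $s_k>0$ and a nonzero $h_k\ge0$ in $L^1$ such that $P(s_k)f\ge h_k\int_{C_k}f\,d\mu$ for all $f\ge0$ in $L^1$;
\item[(H2)] there is $c\in(0,1]$ such that $\liminf_{\lambda\downarrow0}\int_{C_1}U_\lambda f\,d\mu\ge c$ for all $f\in D$.
\end{itemize}
Then $\{P(t)\}_{t\ge0}$ is asymptotically stable.
\end{proposition}

\begin{proof}
\textit{Invariant density.}
Take any $f\in D$. Put $g_n=U_{1/n}f$ and $g=\liminf_ng_n$, the lower limit being pointwise.
Fatou's lemma gives $\|g\|\le1$.
By \eqref{e:abel} and (H1),
\[
e^{s_1/n}g_n\ge P(s_1)g_n\ge h_1\int_{C_1}g_n\,d\mu,
\]
so (H2) gives $g\ge ch_1$. In particular $g\ne0$.
The functions $\tilde g_n=\inf_{j\ge n}g_j$ increase to $g$, and \eqref{e:abel} implies $P(t)\tilde g_n\le e^{t/n}\tilde g_n$.
Hence $P(t)g\le g$. Both sides have the same integral, so $P(t)g=g$. Thus $f_*=g/\|g\|$ is an invariant density.

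\textit{Convergence.}
Let $f\in D$. The function $r\mapsto\|P(r)f-f_*\|$ is nonincreasing. Denote its limit by $2d$, and suppose that $d>0$.
Choose $k$ with $\int_{X\setminus C_k}f_*\,d\mu\le d/2$ and put $h=\frac12cd\,h_k$.

Fix $r\ge0$, and let $u^+$ and $u^-$ be the positive and negative parts of $P(r)f-f_*$. They have the same norm, which is at least $d$.
Since $u^-\le f_*$, we have $P(s)u^-\le f_*$, and so $\int_{C_k}P(s)u^-\,d\mu\ge d/2$ for \emph{every} $s\ge0$.
By (H2) applied to $u^+/\|u^+\|$, we have $\int_{C_k}P(s)u^+\,d\mu\ge cd/2$ for \emph{some} $s\ge0$.
For this $s$ and $t=s+s_k$, condition (H1) gives $P(t)u^+\ge h$ and $P(t)u^-\ge h$. Therefore
\begin{align*}
2d\le\|P(r+t)f-f_*\|&\le\|P(t)u^+-h\|+\|P(t)u^--h\|\\
&=\|P(r)f-f_*\|-2\|h\|.
\end{align*}
The function $h$ does not depend on $r$, so letting $r\to\infty$ gives $h=0$, a contradiction.
\end{proof}

\section{Lower bound condition}
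\label{s:lower}

We return to the model and assume (A1)--(A5) and (B1)--(B2). Let $C(R)=X\cap[0,R]^2$.

\begin{lemma}
\label{l:lower}
There is an interval $\Delta\subseteq\mathbf I$ of positive length with the following property. For every $R>0$ there are $t,\gamma>0$ such that
\[
\PP_z(\eta_t\in B)\ge\gamma|B|\quad\text{for all $z\in C(R)$ and all Borel sets $B\subseteq\Delta\times[0,1]$}.
\]
\end{lemma}

\begin{proof}
By (A3), the function $\psi_\infty(b)=G(\pi_bG(0))$ is not constant on $J=[M,M+1]$.
Choose $b_0,b_1\in J$ and an interval $\Delta=[y_0,y_1]$ with
\begin{equation}
\label{e:between}
\psi_\infty(b_0)<y_0<y_1<\psi_\infty(b_1).
\end{equation}
Let $z=(x,a)\in C(R)$ and $t\ge2M+2$.
We consider only trajectories with exactly two jumps in $(0,t]$, for which $b=t_2-t_1\in J$ and $\alpha=t-t_2\in[0,1]$.
On such a trajectory $\eta_t=(\psi(b),\alpha)$, where
\[
\tau_0=a+t-\alpha-b,\qquad x_1=G(\pi_{\tau_0}x),\qquad\psi(b)=G(\pi_bx_1).
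\]
The function $\psi$ also depends on $t$, $x$, $a$ and $\alpha$.
The probability density of these trajectories with respect to $db\,d\alpha$ is
\[
w=\frac{q(x,\tau_0)}{\Phi(x,a)}\,q(x_1,b)\,\Phi(\psi(b),\alpha).
\]
Since $\tau_0\ge M$ and $b\ge M$, we have $w>0$ by \eqref{e:pos}, and $\psi(J)\subseteq\mathbf I$ by \eqref{e:inv}.

We have $\pi_{\tau_0}x\le\pi_{t-M-2}R\to0$ as $t\to\infty$. Hence $\psi\to\psi_\infty$ uniformly with respect to $(x,a,\alpha,b)$ in the compact set $C(R)\times[0,1]\times J$.
Fix $t$ so large that \eqref{e:between} holds with $\psi$ in place of $\psi_\infty$ for all $x$, $a$, $\alpha$.
The intermediate value theorem then gives $\Delta\subseteq\psi(J)\subseteq\mathbf I$.
By continuity, there are $\delta,K>0$ such that $w\ge\delta$ and $|\psi'(b)|\le K$ on the same compact set.

Let $B_\alpha=\{y\colon(y,\alpha)\in B\}$ and $E_\alpha=\{b\in J\colon\psi(b)\in B_\alpha\}$.
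The $K$-Lipschitz function $\psi$ maps $E_\alpha$ onto $B_\alpha$, so $|B_\alpha|\le K|E_\alpha|$. Consequently,
\[
\PP_z(\eta_t\in B)\ge\delta\int_0^1|E_\alpha|\,d\alpha\ge\frac{\delta}{K}\,|B|.\qedhere
\]
\end{proof}

\section{Recurrence condition}
\label{s:recurrence}

In this section we assume in addition that $\mathbf I$ is bounded or that (C1)--(C2) hold.

\begin{lemma}
\label{l:drift}
There are $L>0$ and $R\ge1$ such that
\begin{equation}
\label{e:drift}
\int_0^\infty q(x,a)\,G(\pi_ax)\,da\le x-L+2L\,\mathbf 1_{[0,R]}(x)\quad\text{for $x\in\mathbf I$}.
\end{equation}
\end{lemma}

\begin{proof}
If $\mathbf I$ is bounded, take $L=R=1+\sup\mathbf I$ and use \eqref{e:inv}.
Otherwise, by (C2) and (A5), the integral is at most
\[
L+\int_0^\infty q(x,a)\,\pi_ax\,da\le L+x-\varepsilon(x-\pi_\varepsilon x).
\]
Put $\ell=2L/\varepsilon$. By (C1) we can choose $R\ge1+\ell$ such that $F\le-\ell/\varepsilon$ on $[R-\ell,\infty)$.
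A solution starting from $x>R$ then falls by $\ell$ within time $\varepsilon$, that is, $x-\pi_\varepsilon x\ge\ell$. This gives \eqref{e:drift}.
\end{proof}

\begin{lemma}
\label{l:recurrence}
Let $R$ be as in Lemma~$\ref{l:drift}$. For every distribution of $\eta_0$,
\begin{equation}
\label{e:rec}
\liminf_{\lambda\downarrow0}\,\lambda\int_0^\infty e^{-\lambda t}\,\PP(\eta_t\in C(R))\,dt\ge\frac{\varepsilon^2}{2M}.
\end{equation}
\end{lemma}

\begin{proof}
First let $\eta_0=(x,0)$, and denote the expression under the lower limit by $r_\lambda(x)$.
Put $w_n=e^{-\lambda t_n}$. Since $w_{n+1}\le w_n$, conditioning on $\mathcal F_n$ and using \eqref{e:drift} we get
\[
\EE(w_{n+1}x_{n+1})\le\EE(w_nx_n)-L\,\EE w_n+2L\,\EE(w_n;\,x_n\le R).
\]
By induction all the terms are finite. Jensen's inequality and (B2) give $\EE w_n\ge e^{-\lambda Mn}$. Summing over $n$, we obtain
\[
\sum_{n\ge0}\EE(w_n;\,x_n\le R)\ge\frac12\sum_{n\ge0}e^{-\lambda Mn}-\frac{x}{2L}\ge\frac1{2\lambda M}-\frac x{2L}.
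\]
By (A5), $\PP(\tau_n>\varepsilon\mid\mathcal F_n)\ge\varepsilon$.
If $\tau_n>\varepsilon$ and $x_n\le R$, then $\eta_t\in C(R)$ on the whole interval $[t_n,t_n+\varepsilon]\subset[t_n,t_{n+1})$. Hence
\[
r_\lambda(x)\ge\lambda\varepsilon^2e^{-\lambda\varepsilon}\sum_{n\ge0}\EE(w_n;\,x_n\le R)\ge\varepsilon^2e^{-\lambda\varepsilon}\Big(\frac1{2M}-\frac{\lambda x}{2L}\Big),
\]
which proves \eqref{e:rec} in this case.

For an arbitrary $\eta_0$, the process starts afresh from $(x_1,0)$ at the finite time $t_1$.
Thus the expression in \eqref{e:rec} is at least $\EE\big(e^{-\lambda t_1}r_\lambda(x_1)\big)$, and Fatou's lemma completes the proof.
\end{proof}

\section{Asymptotic stability}
\label{s:stability}

The following statement combines the two stability theorems of \cite[Section~8]{PR}.

\begin{theorem}
\label{t:main}
Suppose that {\rm(A1)--(A5)} and {\rm(B1)--(B2)} hold, and that either $\mathbf I$ is bounded or {\rm(C1)--(C2)} hold.
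Then there is a density $f_*\in L^1(X)$ such that
\[
\lim_{t\to\infty}\|P(t)f-f_*\|=0\quad\text{for every density $f\in L^1(X)$}.
\]
\end{theorem}

\begin{proof}
Take $R$ from Lemma~\ref{l:drift} and put $C_k=C(kR)$.
Integrating the inequality of Lemma~\ref{l:lower} against $f(z)\,dz$ over $C_k$, we obtain (H1) with $h_k$ a positive multiple of $\mathbf 1_{\Delta\times[0,1]}$.
Lemma~\ref{l:recurrence} gives (H2). Hence Proposition~\ref{p:criterion} applies.
\end{proof}

\section{Distribution of immune status and final remarks}
\label{s:final}

The variable $\xi_t$ is the image of $\eta_t$ under the map $(x,a)\mapsto\pi_ax$, and preimages of null sets under this map are null.
So the map induces a contraction $Q\colon L^1(X)\to L^1[0,\infty)$.
If $\eta_0$ has density $f$, then $\xi_t$ has density $QP(t)f$, and Theorem~\ref{t:main} gives
\[
\lim_{t\to\infty}\|QP(t)f-Qf_*\|=0.
\]
This is the convergence of the distribution of immune status obtained in \cite[Section~10]{PR}.

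\begin{remark}
Lemmas~\ref{l:lower} and~\ref{l:recurrence} do not require $\eta_0$ to have a density.
The convergence part of the proof of Proposition~\ref{p:criterion} works unchanged for measures, with $u^\pm$ given by the Jordan decomposition.
Thus the law of $\eta_t$ converges in total variation to $f_*\,dx\,da$ for every initial distribution, including point masses.
\end{remark}

\begin{remark}
Conditions (C1)--(C2) were used only to obtain \eqref{e:drift}, so Theorem~\ref{t:main} holds whenever they are replaced by that inequality.
For example, let $F(x)=-\kappa x$ and $G(x)\le\beta x+L$, where
\[
\rho=\beta\,\sup_{x\in\mathbf I}\int_0^\infty q(x,a)e^{-\kappa a}\,da<1.
\]
The left-hand side of \eqref{e:drift} is at most $\rho x+L$, so \eqref{e:drift} holds with $R=1+2L/(1-\rho)$.
This allows boosts of unbounded size, which (C2) excludes.
\end{remark}

Like the original proof, ours gives no rate of convergence.
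It also does not need the positivity of $f_*$, which is established in \cite{PR} as an intermediate step.

\begin{thebibliography}{99}

\bibitem{BCT}
P. Bertail, S. Cl\'emen\c con, J. Tressou, \textit{A storage model with random release rate for modeling exposure to food contaminants}, Math. Biosci. Eng. \textbf{5} (2008), 35--60.

\bibitem{Bouguet}
F. Bouguet, \textit{Quantitative speeds of convergence for exposure to food contaminants}, ESAIM Probab. Stat. \textbf{19} (2015), 482--501; arXiv:1310.3948.

\bibitem{Davis}
M. H. A. Davis, \textit{Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models}, J. Roy. Statist. Soc. Ser. B \textbf{46} (1984), 353--388.

\bibitem{DGKT}
O. Diekmann, W. F. de Graaf, M. E. E. Kretzschmar, P. F. M. Teunis, \textit{Waning and boosting: on the dynamics of immune status}, J. Math. Biol. \textbf{77} (2018), 2023--2048.

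\bibitem{EW}
E. Emel'yanov, M. Wolff, \textit{Mean lower bounds for Markov operators}, Ann. Polon. Math. \textbf{83} (2004), 11--19.

\bibitem{Forre}
P. Forr\'e, \textit{A direct route to Markov chain convergence via asymptotic equivalence with the target}, arXiv:2608.03353 (2026).

\bibitem{FDG}
E. Franco, O. Diekmann, M. Gyllenberg, \textit{Modelling physiologically structured populations: renewal equations and partial differential equations}, arXiv:2201.05323 (2022).

\bibitem{HL}
O. Hern\'andez-Lerma, J. B. Lasserre, \textit{Markov Chains and Invariant Probabilities}, Birkh\"auser, Basel, 2003.

\bibitem{LY}
A. Lasota, J. A. Yorke, \textit{Exact dynamical systems and the Frobenius--Perron operator}, Trans. Amer. Math. Soc. \textbf{273} (1982), 375--384.

\bibitem{MT}
S. P. Meyn, R. L. Tweedie, \textit{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

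\bibitem{PR00}
K. Pich\'or, R. Rudnicki, \textit{Continuous Markov semigroups and stability of transport equations}, J. Math. Anal. Appl. \textbf{249} (2000), 668--685.

\bibitem{PR16}
K. Pich\'or, R. Rudnicki, \textit{Asymptotic decomposition of substochastic operators and semigroups}, J. Math. Anal. Appl. \textbf{436} (2016), 305--321.

\bibitem{PR20}
K. Pich\'or, R. Rudnicki, \textit{Dynamics of antibody levels: asymptotic properties}, Math. Methods Appl. Sci. \textbf{43} (2020), 10490--10499.

\bibitem{PR}
K. Pich\'or, R. Rudnicki, \textit{Asymptotic properties of a general model of immune status}, arXiv:2212.13147 (2022).

\end{thebibliography}

\end{document}
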